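# Sharp Minimax Rates for Transfer Learning in Classification under Distributed Differential Privacy: All Budgets and Higher Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies nonparametric classification under posterior drift when the target and source samples sit on servers with different sizes, signal strengths and privacy budgets. For Hölder smoothness $\beta\le1$ we determine the minimax excess risk up to constants, for any number of servers and all budgets $\varepsilon_j\in[0,\infty]$, $\delta_j\in[0,1]$. This removes the logarithmic gap and the condition on $\delta$ from the theorem of Auddy, Cai and Chakraborty, and uncovers new regimes. One round of communication attains the rate, and no amount of interaction improves it.

We then show that the formula for $\beta\le1$ fails for $\beta>1$, even without privacy. We find the correct rate up to logarithmic factors, for any number of public sources and polylogarithmically many private ones. An example shows that this rate cannot extend to arbitrarily many private sources in the one-round model.

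## 1 Introduction

Transfer learning uses data from related populations to improve prediction in a target population. When the data belong to separate institutions, each may insist that whatever it releases be differentially private. How much is a source then worth to the target?

We study this question in the posterior drift model. The target regression function is $\beta$-Hölder and satisfies a margin condition with exponent $\alpha$. Source $j$ has the same Bayes classifier, with signal at least a multiple of the $\gamma_j$-th power of the target signal. Cai and Wei (2021) found the non-private minimax rate for $\beta\le1$. Auddy, Cai and Chakraborty (2024, Theorem 3.4) treated distributed privacy. For $\beta\le1$ and $\sum_jn_j\delta_j\to0$, they located the minimax risk between constant multiples of $r^{\beta(1+\alpha)}$ and $L_Nr^{\beta(1+\alpha)}$. Here $L_N$ is a power of $\log(1/\min_j\delta_j)$, $\gamma_0=1$, and

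$$\sum_{j=0}^m\big(n_j\wedge n_j^2\varepsilon_j^2r^d\big)\,r^{2\beta\gamma_j+d}=1.\tag{1}$$

For bounded $\varepsilon_j$ and small $\delta_j$, a Laplace histogram removes $L_N$. The harder questions concern the remaining budgets and higher smoothness.

Our first result covers every budget. Suppose a server expects $\kappa$ observations in a region where its labels have bias $\tau$. The information it can release about the sign of that bias is of order

$$I(\kappa,\tau;\varepsilon,\delta)=\underbrace{\tau^2\min\{\kappa,\ \psi(\varepsilon)\kappa^2\}}_{I^\varepsilon}+\underbrace{\min\{\kappa\tau^2,\ \delta\kappa\tau,\ \delta\kappa\tau^2\sqrt{1+\kappa}\}}_{I^\delta},\qquad \psi(\varepsilon)=\frac{(e^\varepsilon-1)^2}{e^\varepsilon}.\tag{2}$$

Replacing the summands of (1) by these quantities gives the exact rate for $\beta\le1$.

Our second result concerns $\beta>1$. The source regression functions need not be smooth, so a source reveals the sign of the target signal but not its magnitude. Take $\alpha=\gamma=1$ and no privacy. Then $n$ target observations give excess risk $n^{-2\beta/(2\beta+d)}$, whereas $n$ source observations give only $n^{-2\beta/(3\beta+d-1)}$, up to logarithms. The latter is the type of rate that arises for smooth boundaries (Tsybakov, 2004). Theorem 3.3 gives the rate for general $\alpha$ and $\gamma_j$.

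Non-private posterior drift has also been studied by Liu, Li and Shang (2020), Reeve, Cannings and Samworth (2021), and Chen and Feng (2026). For locally or centrally private classification, see Berrett and Butucea (2019), Ma and Yang (2024), and Zhao et al. (2025). Cai, Chakraborty and Vuursteen (2024, 2025) treat federated regression and density estimation for small $\delta$, with sharp logarithmic factors in the second paper. Xue and Yu (2026) study fair federated classification with identically distributed servers and smooth densities. To our knowledge, neither the rate for all budgets nor the posterior drift rate for $\beta>1$ was previously known.

Section 2 sets up the problem and Section 3 states the rates. Section 4 presents the classifiers and the lower bounds. Section 5 discusses what remains open. The proofs are in the Appendix.

## 2 Problem Formulation

Server $j\in\{0,\dots,m\}$ holds $n_j$ independent observations $(X,Y)\in[0,1]^d\times\{-1,1\}$ from $P_j$. Server $0$ is the target. Put $f_j(x)=P_j(Y=1\mid X=x)-\frac12$ and $f=f_0$. The excess risk of a classifier $\hat g$ is

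$$\mathcal E(\hat g)=\mathbb E\int2|f|\,\mathbf 1\{\hat g\ne\operatorname{sign}f\}\,dP_0^X .$$

**Definition 2.1 (Protocols).** In an *interactive* protocol the servers post finitely many messages. Each message depends on the sender's data, its private randomness and the earlier messages. For each $j$, and each fixed value of the other servers' data, the whole transcript $T$ must satisfy
$$\mathbb P(T\in B\mid z)\le e^{\varepsilon_j}\mathbb P(T\in B\mid z')+\delta_j$$
whenever $z,z'$ are data sets of server $j$ that differ in one record. The classifier is a function of $T$.

In a *one-shot* protocol each source posts one private message that depends only on its own data. The target then posts one, which is private given the others. This is the model of Auddy et al. (2024).

**Definition 2.2 (Posterior drift).** The class $\Pi$ consists of the tuples $(P_0,\dots,P_m)$ with the following properties.

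1. *Relative signal.* $\operatorname{sign}f_j=\operatorname{sign}f$ and $|f_j|\ge C_j|f|^{\gamma_j}$. Here $\gamma_j\ge\gamma_*>0$, $0<C_*\le C_j\le C^*$, and $\gamma_0=C_0=1$.
2. *Smoothness.* For $\beta\le1$, $|f(x)-f(y)|\le L\|x-y\|^\beta$. For $\beta>1$, $f$ extends to $\mathbb R^d$ with derivatives up to order $\lceil\beta\rceil-1$ bounded by $L$, and those of top order are Hölder with exponent $\beta+1-\lceil\beta\rceil$ and constant $L$.
3. *Margin.* $P_0^X(|f|\le u)\le C_\alpha u^\alpha$ for all $u>0$.
4. *Strong density.* The marginals $P_j^X$ have a common unknown compact support $A$, with densities in $[g_{\min},g_{\max}]$ on $A$. The support is *regular*: $|A\cap B(x,r)|\ge c_Ar^d$ for $x\in A$ and $r\le1$, where $c_A\le1$ and $|\cdot|$ is volume.

Let $\mathcal R=\inf_{\hat g}\sup_\Pi\mathcal E(\hat g)$, the infimum being over one-shot protocols. Set
$$b=\beta\wedge\lceil1/\alpha\rceil,\qquad k=\lceil b\rceil-1,$$
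and assume throughout that $\alpha b\le d$. For $\beta\le1$ this is the usual condition $\alpha\beta\le d$. For $\beta>1$ and $d\ge2$ it says only that $\alpha\le d$. If $\alpha(\beta\wedge1)>d$, then $|f|$ is bounded away from zero on $A$. The remaining cases with $d=1$ reduce to ours (Remark A.1).

Constants, including those in $\lesssim$ and $\asymp$, depend only on $d,\alpha,\beta,L,\gamma_*,C_*,C^*,C_\alpha,g_{\min},g_{\max},c_A$. They do not depend on $m$, the sample sizes or the budgets. For lower bounds we assume that the class is not degenerate: $C_\alpha$ and $g_{\max}$ are large enough, and $g_{\min}$ and $c_A$ small enough, in terms of the other constants.

## 3 Main Results

Write $I_j(v,\tau)=I(n_jv,\tau;\varepsilon_j,\delta_j)$ and $\bar\varepsilon=1\wedge(\varepsilon\vee\delta)$. Two properties follow directly from (2). First, multiplying $\kappa$ or $\tau$ by $\lambda\ge1$ multiplies $I$ by a factor in $[\lambda,\lambda^2]$. Second, with $y=\kappa\tau^2\wedge\bar\varepsilon\kappa\tau$,

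$$I\lesssim y+y^2,\qquad\text{and}\qquad I\gtrsim1\ \text{ if }y\ge1.\tag{3}$$

### 3.1 Minimax Rates under Source Homogeneity

**Theorem 3.1.** *Let $\beta\le1$, and let all sources have parameters $(n,\gamma,\varepsilon,\delta)$. Then $\mathcal R\asymp(1\wedge r_0\wedge r_\varepsilon\wedge r_\delta)^{\beta(1+\alpha)}$, where*

$$\begin{aligned}
r_0&=n_0^{-\frac1{2\beta+d}}\vee(n_0\bar\varepsilon_0)^{-\frac1{\beta+d}},\\
r_\varepsilon&=(mn)^{-\frac1{2\beta\gamma+d}}\vee(mn^2\psi(\varepsilon))^{-\frac1{2\beta\gamma+2d}},\\
r_\delta&=(mn)^{-\frac1{2\beta\gamma+d}}\vee(mn\delta)^{-\frac1{\beta\gamma+d}}\vee\Big[(mn\delta)^{-\frac1{2\beta\gamma+d}}\wedge(mn^{3/2}\delta)^{-\frac1{2\beta\gamma+3d/2}}\Big].
\end{aligned}$$

On a single server, $\delta$ acts like an addition to $\varepsilon$. Across many servers it does more. The term $mn\delta$ in the bracket is what publishing a fraction $\delta$ of the records would achieve, and $mn^{3/2}\delta$ improves on it whenever each server has many records per cell.

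### 3.2 Minimax Rates in the General Setting

Theorem 3.1 follows by solving the equation in the next result, using (3) for the target.

**Theorem 3.2.** *Let $\beta\le1$. For arbitrary $m$, $n_j$, $\varepsilon_j\in[0,\infty]$ and $\delta_j\in[0,1]$, let $r$ be the largest number in $(0,1]$ such that*
$$\sum_{j=0}^mI_j(r^d,r^{\beta\gamma_j})\le1.\tag{4}$$
*Then $\mathcal R\asymp r^{\beta(1+\alpha)}$. The same rate holds for interactive protocols.*

**Remark 3.1.** If $\sum_jn_j\delta_j\le1$, the terms $I^\delta$ sum to at most one. If also the finite $\varepsilon_j$ are bounded, then (4) reduces to (1), so one may take $L_N=1$. For unbounded budgets, $\varepsilon_j^2$ in (1) must be replaced by $\psi(\varepsilon_j)$. For example, $n_j=1$ and $\varepsilon_j=\log m$ already give the non-private rate.

### 3.3 Minimax Rates under Higher Smoothness

Let $\beta>1$. For a signal level $t\in(0,1]$ put $h=t^{1/\beta}$. A perturbation of $f$ of height $t$ has width $h$, and the target sees all of it. A source sees only the part on which the sign changes. The volume $v$ of that part can lie anywhere in $[t^d,h^d]$. The available information is
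$$\mathcal I(t,v)=I_0(h^d,t)+\sum_{j=1}^mI_j(v,t^{\gamma_j}).$$

The following quantity is the largest total volume on which such sign changes can occur at once. If $\alpha\beta\le1$, let
$$V(t,v)=v\,h^{1-d}\,(v^{1/d}/t)^{\frac{1-\alpha\beta}{\beta-1}}.\tag{5}$$
If $\alpha\beta>1$, let
$$V(t,v)=\big(vh^{\alpha b-d}\wedge t^\alpha\big)\ \vee\ \max_{h\le H\le1}H^{\alpha b-1}\big(vh^{1-d}\wedge(tH^{k-b})^{1/k}\big),\tag{6}$$
with the last term omitted when $\alpha\ge1$, that is, when $k=0$. In all cases $V(t,h^d)=t^\alpha$. Define
$$R=\sup\{\,t\,V(t,v):\ 0<t\le1,\ t^d\le v\le h^d,\ \mathcal I(t,v)\le1\,\}.$$

Call a source *public* if $\varepsilon_j=\infty$ and *private* otherwise. Let $m_p$ be one plus the number of private sources, and let $\Lambda=\log n_*$ with $n_*=3+\sum_jn_j$.

**Theorem 3.3.** *Let $\beta>1$. For all sample sizes and budgets,*
$$cR\le\mathcal R\le C(m_p\Lambda)^CR.$$
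*The lower bound also holds for interactive protocols.*

The supremum is explicit in the following cases.

**Corollary 3.4.** *Suppose all $\gamma_j\ge1$, and either $\alpha\ge1$ or $\alpha b\le1$. Put $d'=d+\alpha(\beta-b)$. Then $R=r^{\beta(1+\alpha)}$, where $r$ is the largest number in $(0,1]$ with*
$$I_0(r^d,r^\beta)+\sum_{j=1}^mI_j(r^{d'},r^{\beta\gamma_j})\le1.$$

Thus, when all $\gamma_j\ge 1$, equation (4) still governs the rate if $\alpha\beta\le1$. If $\alpha\ge1$, the sources behave as though the dimension were $d+\alpha(\beta-1)$.

The dependence on $m_p$ in Theorem 3.3 cannot be dropped.

**Proposition 3.5.** *Let $d\ge2$, $\beta>2$, $\alpha=1$ and $n_0=0$. Let $n_j=\gamma_j=\varepsilon_j=1$ and $\delta_j=0$ for all sources. Then $R\asymp m^{-\beta/(2\beta+d-1)}$, while $\mathcal R\gtrsim m^{-2/(d+3)}$, which is polynomially larger.*

## 4 Minimax Optimal Classification Procedures

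For a cube $Q$, let $Q^*$ be the concentric cube of three times its side.

### 4.1 Classifier for $\beta\le1$

Take a grid of cubes of side $h=r$. Fix a server, drop its index, and put $\kappa=nh^d$ and $\tau=h^{\beta\gamma}$. Let $W_Q$ be the sum of its labels in $Q$. A server with $I=0$ stays silent. Every other server releases $(U_Q)_Q$ by one of three mechanisms, with independent noise across cubes.

**(L)** If $I^\varepsilon\ge I^\delta$, and $\varepsilon\le1$ or $\kappa\ge1$, put $\varepsilon'=\varepsilon\wedge1$. Release $U_Q=\theta(W_Q+\xi_Q)$, where $\xi_Q$ is Laplace with scale $2/\varepsilon'$ and $\theta=\frac\tau4(1\wedge\varepsilon'^2\kappa)$.

**(U)** If $I^\varepsilon\ge I^\delta$, $\varepsilon>1$ and $\kappa<1$, draw a bit $B_{Q,y}$ for each cube and label. Its mean is $1/2$ if $Q$ contains a record with label $y$, and $q=1/(1+e^\varepsilon)$ otherwise. Release $U_Q=\theta(B_{Q,1}-B_{Q,-1})$ with $\theta=\tau\kappa/(\kappa+e^{-\varepsilon})$.

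**(R)** If $I^\delta>I^\varepsilon$, release $U_Q=\theta\lfloor\delta W_Q/2+\zeta_Q\rfloor$. Here $\zeta_Q$ is uniform on $[0,1)$ and $\theta=\frac14\min\{1,\tau\sqrt{1+\kappa},\tau/\delta\}$.

Mechanism (U) is the unary encoding of Wang et al. (2017); see Ye and Barg (2018) for large local budgets. Mechanism (R) is a discrete form of the uniform noise of Geng and Viswanath (2016). For $x\in Q$, the classifier is
$$\hat g(x)=\operatorname{sign}\sum_{j=0}^m\sum_{Q'\subset Q^*}U_{j,Q'}.$$

**Theorem 4.1.** *This protocol meets the privacy constraints, and $\sup_\Pi\mathcal E(\hat g)\lesssim r^{\beta(1+\alpha)}$.*

### 4.2 Classifier for $\beta>1$

Averaging source labels near the decision boundary is biased, since the signal may be much stronger on one side. We instead test which polynomials have a sign pattern compatible with the data. In this subsection cubes are dyadic subcubes of $[0,1]^d$. The *level* of a cube is its side $h$, and $t=h^\beta$. The constants $K_0,\dots,K_5$ are fixed below and in the Appendix.

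**Groups and levels.** A *group* is either one private source or the pool of all public sources. At level $h$, a group computes, summing over its records,
$$T(S)=\sum t^{\gamma_j}Y_i^{(j)}\mathbf 1\{X_i^{(j)}\in S\},\qquad N(S)=\sum t^{2\gamma_j}\mathbf 1\{X_i^{(j)}\in S\}.$$
Let $\nu=\sum n_jt^{2\gamma_j}$ over the group. Let $\Delta=C\Lambda$ for the pool, and $\Delta=C\Lambda(1+\Lambda t^{\gamma_j}/\bar\varepsilon_j)$ for a private source.

Level $h$ is assigned to the group with the smallest $\Delta/\nu$, and $v_h$ is a large constant times this minimum. Let $r_h$ be the smallest power of two with $c_Ar_h^d>4v_h$. Both $v_h$ and $r_h$ are nonincreasing in $h$. We use the levels $\mathcal H=\{h:r_h\le h\}$. There are $O(\Lambda)$ of them, since $r_h\ge n_*^{-1/d}$.

**Polynomials.** Let $\mathcal P_Q$ consist of the polynomials of degree less than $\beta$ whose coefficients in powers of $(x-x_Q)/h$ lie in $t\mathbb Z$, and which satisfy $|p|+\|\nabla p\|\le C$ on $Q^*$. Here $x_Q$ is the centre of $Q$. Let $D$ be the dimension of the polynomials of that degree. Rounding the Taylor polynomial of $f$ gives $p_Q\in\mathcal P_Q$ with
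$$|f-p_Q|+h\|\nabla f-\nabla p_Q\|\le K_1t\quad\text{on }Q^*,\qquad K_1\ge1.\tag{7}$$

For $\sigma=\pm1$ put $S_\sigma(p)=Q^*\cap\{\sigma p\ge2K_1t\}$. Let $\mathcal U$ contain the triples of all cubes of side at least $n_*^{-1/d}$. It also contains all sets $Q'\cap\{\pm p'\ge K_1t'\}$, where $Q'$ has level $h'\in\mathcal H$, $t'=h'^\beta$ and $p'\in\mathcal P_{Q'}$. With $c_0=1\wedge C_*$, call $p\in\mathcal P_Q$

- *admissible* if $\sigma T(S)\ge c_0N(S)-\Delta$ for every $S=S_\sigma(p)\cap U$ with $\sigma=\pm1$ and $U\in\mathcal U$;
- *flat* if $\|\nabla p\|\le2K_1t/r_h$ on $Q^*$.

Every finite set of these polynomials has a *spanner*: at most $D$ members, of which every member is a combination with coefficients in $[-1,1]$. A basis of maximal determinant has this property by Cramer's rule (Awerbuch and Kleinberg, 2008).

**Step 1 (summaries).** The summary of $Q$ consists of a spanner of the admissible polynomials, a spanner of the flat admissible polynomials, and two flags. The flag $F^\sigma$ equals one if some admissible $p$ has $N(S_\sigma(p))>4\Delta/c_0$, and zero otherwise.

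**Step 2 (privacy).** A private source releases a possible summary $o$ of $Q$ with probability proportional to $\exp\{-c\bar\varepsilon_j\operatorname{dist}(o)/\Lambda\}$. Here $\operatorname{dist}(o)$ is the least number of insertions and deletions of records in $Q^*$ that makes $o$ the summary. This is the inverse sensitivity mechanism (Asi and Duchi, 2020), used as in Hopkins et al. (2023) and Asi, Ullman and Zakynthinou (2023).

**Step 3 (aggregation).** Call $Q$ *mixed* if both its flags equal one. Let $H_h$ be the larger of $h$ and the largest power of two not exceeding $1\wedge K_0^{-1}(t/r_h)^{1/(\beta-1)}$. A mixed cube is *trusted* if its ancestor of side $H_h$ contains at most $K_4\Lambda(H_h/h)^{d-1}$ mixed cubes of level $h$.

A polynomial $p$ in either spanner *claims* the label $\sigma$ at $x\in Q$ if $\sigma p(x)\ge K_2t$. The claim is *accepted* if $p$ is flat, or if $F^\sigma=1$ and $F^{-\sigma}=0$, or if $Q$ is trusted. The source label of $x$ is that of an accepted claim at the coarsest level that has one. It is $+1$ if there is none.

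**Step 4 (target).** Let $h_0$ be the smallest level with $n_0h^d\ge C\Lambda(t^{-2}+t^{-1}/\bar\varepsilon_0)$. On each $Q^*$ of level $h_0$, the target fits a polynomial of degree less than $\beta$ to $Y/2$ by least squares, in powers of $(x-x_Q)/h_0$. It first adds Laplace noise of scale $C/\bar\varepsilon_0$ to each entry of the normal equations. Call the fit $\hat f$ on $Q$.

Set $\hat g=\operatorname{sign}\hat f$ where $|\hat f|>K_5h_0^\beta$, and use the source label elsewhere. If no such level exists, put $h_0=1$ and use the source label everywhere.

**Theorem 4.2.** *This one-shot protocol meets the privacy constraints, and $\sup_\Pi\mathcal E(\hat g)\le C(m_p\Lambda)^CR$.*

### 4.3 Minimax Lower Bounds

Write $d_H^2(p,q)=\int(\sqrt p-\sqrt q)^2$. The lower bounds rest on the following inequality.

**Lemma 1.** *Let $\tau\le1/2$. Under $P_\pm$, let $\xi_1,\dots,\xi_n$ be independent, equal to $1$, $-1$ and $0$ with probabilities $v(1\pm\tau)/2$, $v(1\mp\tau)/2$ and $1-v$. The two output laws $p_\pm$ of any $(\varepsilon,\delta)$-private mechanism satisfy*
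$$d_H^2(p_+,p_-)\le C\,I(nv,\tau;\varepsilon,\delta)$$
*with a universal constant $C$.*

**Theorem 4.3.** *Every interactive protocol has $\sup_\Pi\mathcal E(\hat g)\gtrsim r^{\beta(1+\alpha)}$ if $\beta\le1$, and $\sup_\Pi\mathcal E(\hat g)\gtrsim R$ if $\beta>1$.*

Theorems 4.1–4.3 together prove Theorems 3.2 and 3.3.

## 5 Discussion

For $\beta\le1$, Theorem 3.2 settles the order of the minimax risk for all budgets. For $\beta>1$ two gaps remain. We have not determined the logarithmic factors in Theorem 3.3. We also do not know the rate when the number of private sources grows polynomially. Proposition 3.5 shows that it can differ from $R$ for one-shot protocols, and interaction may matter there.

Our classifiers use $\beta$ and $\gamma_j$, though not $\alpha$, and we make no claim about adaptation. The procedure of Section 4.2 is designed to establish the rate and is not meant to be computationally efficient.

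## Appendix: Proofs

### A.1 Proof of Theorem 4.1

**Privacy.** Replacing a record changes $(W_Q)_Q$ by at most $2$ in $\ell_1$. Hence (L) is $\varepsilon$-private. For (R), use the same $\zeta_Q$ on both data sets. The outputs then differ with probability at most $\delta$.

For (U), at most one occupancy indicator turns on and at most one turns off. The likelihood ratio is therefore at most $\frac{1/2}q\cdot\frac{1-q}{1/2}=e^\varepsilon$.

**Accuracy.** The risk bound is trivial unless $r$ is small. So assume $g_{\max}h^d\le1/2$ and equality in (4). In particular each $I_j\le1$.

Suppose $Q$ has probability $p$ and $\mathbb E(\sigma Y\mid X)\ge\lambda\tau$ on $Q\cap A$. We claim that
$$\log\mathbb Ee^{-\sigma U_Q}\le(C-c\lambda p/h^d)\,I.\tag{8}$$
By symmetry take $\sigma=1$. Each $U_Q$ is stochastically increasing in the labels in $Q$, so we may assume that they have mean exactly $\tau'=\lambda\tau$. Put $\kappa'=np\lesssim\kappa$.

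For (L), we have $\theta\kappa\tau\asymp I$, $\theta^2\kappa\lesssim I$ and $(\theta/\varepsilon')^2\le I/16$. Hence
$$\log\mathbb Ee^{-U_Q}\le-\theta\kappa'\tau'+\theta^2\kappa'+C(\theta/\varepsilon')^2,$$
which gives (8).

For (U), let $B=B_{Q,1}-B_{Q,-1}$ and $p_\pm=p(1\pm\tau')/2$. Since $p\le1/2$ and $np\lesssim1$,
$$\mathbb EB=(\tfrac12-q)\{(1-p_-)^n-(1-p_+)^n\}\gtrsim\kappa'\tau',\qquad\mathbb EB^2\le\kappa'+2q.$$
Now use $e^{-\theta B}\le1-\theta B+\theta^2B^2$ and $\theta\kappa\tau=\theta^2(\kappa+e^{-\varepsilon})\asymp I$.

For (R), given $W=W_Q$, the rounding error has mean zero, absolute value at most one, and variance at most $\delta|W|/2$. Thus $\mathbb Ee^{-U_Q}\le\mathbb Ee^G$, where $G=-\theta\delta W/2+\theta^2\delta|W|/2$.

The function $G$ is $\theta\delta$-Lipschitz in $W$. Its Doob martingale over the records has increments bounded by one and conditional variances at most $\theta^2\delta^2p$. So $\log\mathbb Ee^G\le\mathbb EG+\theta^2\delta^2\kappa'$. Since $\mathbb E|W|\le\kappa'\tau'+(\kappa'\wedge\sqrt{\kappa'})$,
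$$\log\mathbb Ee^{-U_Q}\le-\tfrac14\theta\delta\kappa'\tau'+\theta^2\delta(\kappa'\wedge\sqrt{\kappa'})+\theta^2\delta^2\kappa'.$$
The last two terms are $O(\theta\delta\kappa\tau)$, and $\theta\delta\kappa\tau=I^\delta/4\asymp I$. This proves (8).

Let $t=h^\beta$, and let $x\in A\cap Q$ satisfy $\sigma f(x)\ge2ut$ with $u$ larger than a constant. On $Q^*\cap A$ we have $\sigma f\ge ut$. So (8) applies to every server with $\lambda=2C_*u^{\gamma_*}$. Also $P_j^X(Q^*)\gtrsim h^d$ by regularity.

Apply Markov's inequality, independence across servers, and Hölder's inequality over the $3^d$ cubes in $Q^*$. This gives
$$\mathbb P(\hat g(x)\ne\sigma)\le\prod_j\prod_{Q'\subset Q^*}\big(\mathbb Ee^{-\sigma U_{j,Q'}}\big)^{3^{-d}}\le e^{C-cu^{\gamma_*}}.$$
The margin condition yields $\mathcal E(\hat g)\lesssim\sum_{l\ge0}(2^lt)^{1+\alpha}e^{-c2^{l\gamma_*}}\lesssim t^{1+\alpha}$. ∎

### A.2 Proof of Lemma 1

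Let $\kappa=nv$, $K=\sum|\xi_i|$ and $W=\sum\xi_i$. Expectations are under the equal mixture of the two data laws. The pair $(K,W)$ is sufficient. Let $q=q_{K,W}$ be the output density given this pair.

Put $S=\tanh(W\operatorname{artanh}\tau)$, so that $|S|\le1\wedge2\tau|W|$ and $\mathbb E(S\mid K)=0$. Then $p_+-p_-=2\mathbb E[Sq]$ and $p_++p_-=2\mathbb Eq$. Hence
$$d_H^2(p_+,p_-)\le2J,\qquad J=\int\frac{(\mathbb E[Sq])^2}{\mathbb Eq}.$$
By Cauchy–Schwarz, $J\le\mathbb ES^2\lesssim\kappa\tau^2$. It remains to prove, for finite $\varepsilon$, that
$$J\lesssim\psi(\varepsilon)\kappa^2\tau^2+\delta\kappa\tau\,(1\wedge\tau\sqrt{1+\kappa}).\tag{9}$$

We use group privacy: data sets at Hamming distance $s$ give $(s\varepsilon,se^{(s-1)\varepsilon}\delta)$-indistinguishable outputs. Their output densities $q,q'$ therefore satisfy
$$d_H^2(q,q')\lesssim\varepsilon^2s^2+\delta s.\tag{10}$$
This is trivial if $\varepsilon s>1$. Otherwise, on $\{q\ge q'\}$ use
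$$(\sqrt q-\sqrt{q'})^2\le2(q-e^{s\varepsilon}q')_++2(e^{s\varepsilon/2}-1)^2q',$$
and argue symmetrically on the complement.

**Case $\kappa>1/2$.** By convexity $J\le\mathbb EJ_K$, where $J_K$ is defined with expectations conditional on $K$. Work given $K$, and put $u=\mathbb E\sqrt q$. Then $\mathbb E[Sq]=\mathbb E[S(\sqrt q-u)(\sqrt q+u)]$ and $\mathbb E(\sqrt q+u)^2\le4\mathbb Eq$.

Let $W'$ be an independent copy of $W$. The Cauchy–Schwarz and Jensen inequalities give
$$J_K\le4\,\mathbb E\big[S^2d_H^2(q_{K,W},q_{K,W'})\big].$$
The two conditional data laws can be coupled at distance $|W-W'|/2$. Also $\mathbb EW^4\lesssim B^4$ with $B=\sqrt K+K\tau$. By (10),
$$J_K\lesssim(1\wedge\tau^2B^2)(\varepsilon^2B^2+\delta B)\lesssim\varepsilon^2K^2\tau^2+\delta\,(K\tau\wedge K^{3/2}\tau^2).$$
The last step treats $K\tau^2\le1$ and $K\tau^2>1$ separately. Since $\mathbb EK^2\lesssim\kappa^2$ and $\varepsilon^2\le\psi(\varepsilon)$, (9) follows.

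**Case $\kappa\le1/2$.** Put $q_0=q_{0,0}$, so that $\mathbb Eq\ge q_0/2$. Let $\tilde q$ be $q$ clipped to $[e^{-\varepsilon K}q_0,e^{\varepsilon K}q_0]$, and let $a=q-\tilde q$. Then $|a|\le q+q_0$ and $\int|a|\le2Ke^{\varepsilon(K-1)}\delta$.

Let $E$ be the whole sample space if $\varepsilon\le1$, and $E=\{K\le1\}$ otherwise. As $\mathbb E[S\mathbf 1_E]=0$,
$$\mathbb E[Sq]=\mathbb E[S\mathbf 1_E(\tilde q-q_0)]+\mathbb E[S\mathbf 1_Ea]+\mathbb E[S\mathbf 1_{E^c}q].$$
We bound the contribution of each term to $J$.

By Minkowski's inequality, the first contributes $O((\mathbb E[|S|\mathbf 1_E\chi])^2)$, where $\chi^2=\int(\tilde q-q_0)^2/q_0$. If $\varepsilon\le1$, then $\chi\le\varepsilon Ke^K$. If $\varepsilon>1$ and $K=1$, then $\chi^2\le2e^\varepsilon$. Since $\mathbb E[K^3e^K]\lesssim\kappa$, the contribution is $O(\psi(\varepsilon)\kappa^2\tau^2)$ in both cases.

For the second, $\mathbb E|a|\le3\mathbb Eq$. Cauchy–Schwarz bounds its contribution by $3\mathbb E[S^2\mathbf 1_E\int|a|]\lesssim\delta\kappa\tau^2$.

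The third occurs only for $\varepsilon>1$. It contributes at most $\mathbb E[S^2\mathbf 1_{K\ge2}]\lesssim\kappa^2\tau^2\lesssim\psi(\varepsilon)\kappa^2\tau^2$. ∎

### A.3 Proof of Theorem 4.3

The next lemma is due to Jayram (2009). See Braverman et al. (2016) and Duchi and Rogers (2019) for its use in estimation. We include the short proof.

**Lemma 2.** *Give each server two possible data laws. Let $p_S$ be the transcript law when exactly the servers in $S$ use the second. Then $d_H^2(p_\emptyset,p_{\{0,\dots,m\}})\le4\sum_jd_H^2(p_\emptyset,p_{\{j\}})$.*

*Proof.* The transcript density is a product of one factor per server, so $p_Sp_T=p_\emptyset p_{S\cup T}$ for disjoint $S,T$. With $u_S=\sqrt{p_S}-\sqrt{p_\emptyset}$, this gives $\|u_{S\cup T}\|_2=\|u_S-u_T\|_2$.

Add dummy servers to reach a power of two. For $M$ disjoint sets, $\sum_{i<l}\|u_{S_i}-u_{S_l}\|^2\le M\sum_i\|u_{S_i}\|^2$. Averaging over pairings shows that some pairing, once merged, increases $\sum\|u_S\|^2$ by a factor at most $M/(M-1)$. Iterate, and use $\prod_{i\ge1}(1-2^{-i})^{-1}<4$. ∎

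In the next lemma $\mathcal I$ is defined as in Section 3.3, for any $\beta>0$.

**Lemma 3.** *Let $t=h^\beta\le1$, $v\le h^d$ and $\mathcal I(t,v)\le1$. Let $A$ be a regular set of bounded diameter with $|A|\asymp1$. Suppose it contains $M$ boxes of volume $v$, called tips, which lie in cubes of side $h$ at mutual distances at least $2h$. Suppose $\varphi$ has bounded $C^\beta$ norm on a cube containing $A$, and*

- *$0\le\varphi\le t$ on the tips, and $\varphi\ge4t$ on the rest of $A$;*
- *$|A\cap\{\varphi\le u\}|\lesssim u^\alpha$ for $u\ge t$.*

*Then every interactive protocol has $\sup_\Pi\mathcal E(\hat g)\gtrsim tMv$.*

*Proof.* A fixed rescaling and a smooth cutoff put the construction in $[0,1]^d$, changing only constants. All marginals are uniform on $A$.

Choose bumps $0\le\chi_i\le2t$, equal to $2t$ on the $i$-th cube and supported in its double, such that all signed sums have bounded $C^\beta$ norm. For $\sigma\in\{\pm1\}^M$ put $f=c(\varphi+\sum_i\sigma_i\chi_i)$. For $j\ge1$, put $f_j=c'\sigma_it^{\gamma_j}$ on tip $i$, and $f_j=\frac12\operatorname{sign}f$ elsewhere.

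On $A$ we have $|f|\ge c\max(t,\varphi/2)$, so the margin condition holds. The sign of $f$ is $\sigma_i$ on tip $i$ and positive on the rest of $A$. If $c$ is small in terms of $c'$, the tuple belongs to $\Pi$.

Flip one $\sigma_i$. For a source, the two laws differ only in the label bias $\pm2c't^{\gamma_j}$ on a set of mass $O(v)$. For the target, the two regression functions $\eta_\pm\in[\frac14,\frac34]$ differ by at most $4ct$, on a set of mass $O(h^d)$.

Each pair is the image of the experiment in Lemma 1 under a kernel applied to each record separately. For the target, take $\tau=8ct$ and map $\xi=\pm1$ to a record from that set with regression function $\frac12(\eta_++\eta_-)\pm(\eta_+-\eta_-)/(2\tau)$. Such kernels preserve privacy, and so does averaging over the other servers' data.

By Lemmas 1 and 2, the squared Hellinger distance between the transcript laws is $O((c+c')\mathcal I(t,v))$. This is at most $1/4$ for small $c,c'$. Averaging over $\sigma$, as in Assouad's lemma, each tip contributes at least a constant times $tv$ to the risk. ∎

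It remains to construct $A$ and $\varphi$. Distances below are in $\ell_\infty$.

**Construction for $\beta\le1$.** Take $h=r$, $v=h^d$ and $w=h\lceil t^{\alpha/d}/h\rceil$. Then $w\asymp t^{\alpha/d}$, because $\alpha\beta\le d$. The tips are $3hi+[0,h]^d$ for $i\in\{0,\dots,w/h-1\}^d$.

Put $\varphi=4\operatorname{dist}(\cdot,[0,3w]^d)^\beta$. The rest of $A$ is the part of $[0,8]^d$ at distance at least $h$ from $[0,3w]^d$. This set is regular, because the tips fill a fixed fraction of $[0,3w]^d$ at all scales above $h$. For $t\le u\le1$, the sublevel volume is $O((w+u^{1/\beta})^d)=O(u^\alpha)$. Finally $Mv\asymp t^\alpha$, as required.

**Sheets.** Now let $\beta>1$, and fix $(t,v)$ feasible in the definition of $R$. Write $x=(s,y)\in\mathbb R\times\mathbb R^{d-1}$. Given $\rho\le z\le h\le w\le1$, let $Z$ be the union of the cubes $3hi+[0,z]^{d-1}$ for $i\in\{0,\dots,\lceil w/h\rceil-1\}^{d-1}$.

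A *sheet* of height $\ell_0\ge24h$ at $s_0$ consists of the tips forming $[s_0,s_0+\rho]\times Z$ and the funnel
$$\{12\rho+\operatorname{dist}(y,Z)\le s-s_0\le\ell_0\}.$$
The funnel is a union of congruent cones of height at least $\ell_0/2$. Each tip has all sides at least $\rho$, and each of its points lies within $12\rho$ of the funnel. So a sheet is regular at radii up to $\ell_0$. When $d=1$ there is no $y$, and $z,w$ play no role.

**Construction for $\alpha\beta\le1$.** Take $z=\rho=v^{1/d}$, $w=1$, $H=(t/\rho)^{1/(\beta-1)}\in[h,1]$ and $J=\lceil H^{\alpha\beta-1}\rceil$. Put $s_i=48\pi Hi$. Let $A$ consist of sheets of height $24H$ at $s_0,\dots,s_{J-1}$, together with the block $[s_J+48H,s_J+48H+1]\times[0,3]^{d-1}$. Each funnel contains a slab of thickness $9H$ over $[0,3]^{d-1}$, so $A$ is regular. Set
$$\varphi=24H^\beta\sin\frac s{24H}+(s-s_J)_+^\beta .$$

On the tips $0\le\varphi\le H^{\beta-1}\rho=t$. On the funnels $\varphi\ge H^{\beta-1}(s-s_i)/2\ge6t$. On the block $\varphi\ge(s-s_J)^\beta/2\ge4t$. For $u\le1$, the sublevel volume is at most a constant times
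$$H^{\alpha\beta}(1\wedge uH^{-\beta})+u^{1/\beta}\lesssim u^\alpha .$$
Finally $Mv\asymp Jh^{1-d}v\asymp V(t,v)$.

**Construction for $\alpha\beta>1$.** Here $1\le\alpha b\le d$ and $\alpha k<1$. Use one sheet of height $24$ at $0$, with
$$\varphi=\tfrac13(ts/\rho+as^k+s^b)\qquad(s\ge0).$$
The tips have volume $v'\le v$. We take $\rho=v'^{1/d}\wedge\bar\rho$ and $z^{d-1}=v'/\rho$, with the following choices for the two terms of (6).

| | $a$ | $w^{d-1}$ | $\bar\rho$ | $v'$ |
|---|---|---|---|---|
| first term | $0$ | $h^{\alpha b-1}$ | $t^{1/b}$ | $v\wedge t^\alpha h^{d-\alpha b}$ |
| second term | $H^{b-k}$ | $H^{\alpha b-1}$ | $(tH^{k-b})^{1/k}$ | $v\wedge\bar\rho h^{d-1}$ |

In both rows $t\le\bar\rho\le t^{1/b}\le h$ and $t^d\le v'\le\bar\rho h^{d-1}$. Hence $t\le\rho\le z\le h\le w\le1$. It follows that $\varphi$ has bounded $C^\beta$ norm, with $\varphi\le t$ on the tips and $\varphi\ge4t$ on the funnel. Since $M\asymp(w/h)^{d-1}$, $Mv'$ has the order of the corresponding term of (6).

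For the margin we need $\mu(\ell):=|A\cap\{s\le\ell\}|\lesssim\varphi(\ell)^\alpha$ for $\rho\le\ell\le1$. By construction,
$$\mu(\ell)\lesssim\ell\min\{M(z+\ell)^{d-1},(w+\ell)^{d-1}\}.$$

In the second row, $\mu(\ell)\lesssim\ell H^{\alpha b-1}+\ell^d$. This is $O((a\ell^k)^\alpha+\ell^{\alpha b})$, as one sees by treating $\ell\le H$ and $\ell>H$ separately.

In the first row, for $\ell\ge h$ we have $\mu(\ell)\lesssim\ell h^{\alpha b-1}+\ell^d\lesssim\ell^{\alpha b}$. For $\ell\le h$ we have $M\ell^d\lesssim\ell^{\alpha b}$, which suffices if $z=\rho$. If $z>\rho$, then $\rho=t^{1/b}$, and $M\ell z^{d-1}=Mv'\ell/\rho\lesssim\ell\rho^{\alpha b-1}\le\ell^{\alpha b}$.

Lemma 3 now gives the bound $c\,tV(t,v)$ in every case. ∎

### A.4 Counting cubes near the decision boundary

Let $\beta>1$, and fix a constant $K$. Call a dyadic cube $Q$ of side $h$ *critical* if $Q^*$ meets $A$ and contains a point with $|f|\le Kh^\beta$. Ancestors of critical cubes are critical.

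Define $\omega_b(x)=\max_{1\le i\le k}\|D^if(x)\|^{1/(b-i)}$, with $\omega_b=0$ if $k=0$. A cube $G$ of side $H$ is *$b$-steep* if $\omega_b\ge K_0H$ somewhere on $G^*$.

**Lemma 4.** *For a large enough constant $K_0$, not depending on $K$, the following hold with $t=h^\beta$.*

*(a) There are $O(H^{\alpha b-d})$ critical cubes of side $H$ that are not $b$-steep.*

*(b) A $b$-steep cube $G$ of side $H\ge h$ contains $O((H/h)^{d-1}\log(2/h))$ critical cubes of side $h$, and*
$$|G\cap\{|f|\le Kt\}|\lesssim H^{d-1}(tH^{k-b})^{1/k}.$$
*Part (b) also holds with $\beta$ and $\lceil\beta\rceil-1$ in place of $b$ and $k$.*

*Proof.* (a) Expand $f$ to order $k$ at a point of $G^*$ where $|f|\le KH^\beta\le KH^b$. This gives $|f|\lesssim H^b$ on the concentric cube of side $5H$. That cube meets $A$ in volume at least $c_AH^d$. These enlarged cubes have bounded overlap, so the margin condition gives the count.

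(b) Choose $y\in G^*$ with $\omega=\omega_b(y)\ge K_0H$, and an order $i$ attaining the maximum. By Taylor's formula,
$$\|D^if-D^if(y)\|\lesssim K_0^{-(b-k)}\omega^{b-i}\quad\text{on }G^*.$$
A nonzero form of degree $i$ is nonzero at every vector of a generic orthonormal basis, and compactness makes this uniform. So for large $K_0$ there is an orthonormal basis $(e_l)$ with $|\partial_{e_l}^if|\gtrsim H^{b-i}$ throughout $G^*$, for every $l$.

If $|g^{(i)}|\ge\lambda$ on an interval, then $|\{|g|\le u\}|\le C_i(u/\lambda)^{1/i}$ (see Carbery, Christ and Wright, 1999). Applying this along lines gives the volume bound, since $t\le H^b$ and $i\le k$.

By Rolle's theorem, $f$ has at most $i$ monotone pieces on each segment of $G^*$ parallel to an $e_l$. Therefore
$$\int_{G^*}\frac{\|\nabla f\|}{|f|+t}\lesssim H^{d-1}\log(2/h).\tag{11}$$

The count is trivial if $H/h$ is bounded, so let $H/h$ be large. Let $Q\subset G$ be critical. Let $p$ be the Taylor polynomial of degree $\lceil\beta\rceil-1$ at its centre, and put $\Gamma=\sup_{Q^*}\|\nabla p\|$. Equivalence of norms on polynomials gives
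$$\Gamma\gtrsim h^{i-1}H^{b-i}\ge(H/h)^{b-k}h^{\beta-1}.$$
This dominates $\|\nabla f-\nabla p\|=O(h^{\beta-1})$. So the mean of $\|\nabla f\|$ over $Q^*$ is at least $c\Gamma$, while $|f|+t\lesssim\Gamma h$ there. Each such $Q^*$ thus contributes at least $ch^{d-1}$ to (11), and they have bounded overlap. ∎

Group the critical cubes of side $h\ge n_*^{-1/d}$ by the side $H$ of the largest $b$-steep cube containing them. Unless $H=1$, the parent of that cube is critical and not $b$-steep. Lemma 4 gives the following.

- **(C1)** The cubes lying in no $b$-steep cube number $O(h^{\alpha b-d})$.
- **(C2)** The cubes in class $H$ number $O(\Lambda H^{\alpha b-1}h^{1-d})$. They meet $\{|f|\le Kt\}$ in volume $O(H^{\alpha b-1}(tH^{k-b})^{1/k})$.
- **(C3)** If $\alpha\beta\le1$, so that $b=\beta$, summing over $H$ gives $O(\Lambda^2h^{\alpha\beta-d})$ critical cubes in all.

**Remark A.1.** Suppose $d=1$, $\alpha<1$ and $\alpha b>1$. By (a), every critical cube below a fixed size is $b$-steep. By (b), the margin condition then holds with the larger exponent $1/k$. Theorem 3.3 applies with that exponent.

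### A.5 Proof of Theorem 4.2

We use two published facts about polynomials $p$ of degree at most $q$.

- For a convex body $B$ and measurable $E\subset B$, $\sup_B|p|\le(4d|B|/|E|)^q\sup_E|p|$ (Brudnyi and Ganzburg, 1973).
- If $p\not\equiv0$ and $h\le h'$, the $h$-neighbourhood of $\{p=0\}$ meets a ball of radius $h'$ in volume at most $C_{d,q}\,h\,h'^{\,d-1}$ (Wongkew, 1993).

**Privacy.** Replacing a record affects $O(\Lambda)$ cubes and changes each $\operatorname{dist}(o)$ by at most two. So Step 2 is $(\bar\varepsilon_j,0)$-private for small $c$. Step 4 is $(\bar\varepsilon_0,0)$-private, because the normal equations have bounded total $\ell_1$ sensitivity. Finally, $(\bar\varepsilon,0)$-privacy implies $(\varepsilon,\delta)$-privacy.

**A good event.** There are $n_*^{O(1)}$ cubes, possible summaries and test sets $S=S_\sigma(p)\cap U$. Hence, except with probability $n_*^{-C}$, every released summary is the exact summary of a data set within $O(\Lambda^2/\bar\varepsilon_j)$ insertions and deletions of the true one. This changes $T$ and $N$ by at most $\Delta/4$. For these modified data sets we may also assume, for all test sets, that

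$$\begin{aligned}
\sigma f\ge t\text{ on }S\cap A&\ \Longrightarrow\ \sigma T(S)\ge c_0N(S)-\Delta,\\
\sigma f\le0\text{ on }S\cap A&\ \Longrightarrow\ \sigma T(S)\le\tfrac12c_0N(S)+\Delta,
\end{aligned}\qquad \nu|S\cap A|\lesssim N(S)+\Delta.$$

Indeed, for the true data, Hoeffding's lemma shows that $e^{-c_0(\sigma T-c_0N)}$ has mean at most one in the first case. Likewise $e^{c_0(\sigma T-c_0N/2)}$ has mean at most one in the second. Also $\mathbb Ee^{-N}\le e^{-\mathbb EN/2}$. Markov's inequality and a union bound give the display.

Combining the display with (7) and the definition of admissibility gives three facts.

- **(F1)** $p_Q$ is admissible.
- **(F2)** If $p$ is admissible and $\sigma f\le0$ on $S\cap A$, where $S=S_\sigma(p)\cap U$, then $N(S)\le4\Delta/c_0$. Hence $|S\cap A|\le v_h$.
- **(F3)** If $F^\sigma=0$, then $|S_\sigma(p)\cap A|\le v_h$ for every admissible $p$. If $F^\sigma=1$, then $\sigma f>0$ somewhere on $Q^*\cap A$. In particular, mixed cubes are critical.

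In Step 4, divide the normal equations by $n_0h_0^d$. By Bernstein's inequality and the Laplace tail, their entries are within $ch_0^\beta$ of their means, except with probability $n_*^{-C}$. If $Q$ meets $A$, the mean Gram matrix is bounded below, by regularity and the Brudnyi–Ganzburg inequality. With (7), this gives $|\hat f-f|\le K_5h_0^\beta$ on $A$. So Step 4 introduces no errors, and all errors lie where $|f|\lesssim h_0^\beta$.

The point $v=h^d=1/(2n_*)$ is feasible for $R$, so $R\ge n_*^{-O(1)}$. The exceptional events are therefore negligible.

**Constants.** For $x\in A$, let $w_h(x)$ be the triple of the dyadic cube of side $r_h$ containing $x$. Then $|w_h(x)\cap A|\ge c_Ar_h^d>4v_h$. Choose $K_2$ so large that a claim of $\sigma$ at $x\in A$ by $p$, at level $h$, has two consequences:
$$p\text{ flat}\ \Longrightarrow\ w_h(x)\subset S_\sigma(p);\qquad\quad|w_h(x)\cap A\cap\{|p|\ge2K_1t\}|>2v_h.\tag{12}$$
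The second follows from the Brudnyi–Ganzburg inequality, which makes $|w_h(x)\cap\{|p|<2K_1t\}|$ at most $c_Ar_h^d/2$.

Put $K_3=DK_2+K_1$, enlarging $K_2$ so that $K_3>2K_1+2\sqrt d$. Use $K=2^\beta K_3$ in Section A.4.

Say that $x\in A$ has level $h$ if $K_3t\le|f(x)|<Kt$. Let $M_h$ be the volume of the misclassified points of level $h$. The excess risk is at most a constant times $\sum_htM_h$.

Call a cube $Q$ of level $h\in\mathcal H$ *sharp* if $\|\nabla f\|\ge t/r_h$ somewhere on $Q^*$. Its ancestor of side $H_h$ is then either $Q$ itself or $\beta$-steep. By Lemma 4(b), that ancestor contains $O(\Lambda(H_h/h)^{d-1})$ critical cubes of level $h$. Thus, for large $K_4$, every sharp mixed cube is trusted.

**Errors within one cube.** Let $x\in Q$ be a misclassified point of level $h\in\mathcal H$. There are two possibilities.

*(i) No claim at $x$ is accepted at level $h$.* We have $|p_Q(x)|\ge DK_2t$. By (F1), some member of the first spanner claims a label $\sigma$ at $x$. If $p_Q$ were flat, a member of the second spanner would make a claim as well, and it would be accepted. So $p_Q$ is not flat, and $Q$ is sharp by (7).

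The claim of $\sigma$ was rejected, although $Q$ is trusted if it is mixed. Hence $F^\sigma=0$. By (F3), such points have volume at most $2Dv_h$ in $Q$.

*(ii) A wrong claim of $\sigma$ is accepted.* It is made by some $p$ in an ancestor $Q'$ of level $h'\ge h$, possibly $Q'=Q$. Write $t'=h'^\beta$. Then $x\in S_\sigma(p)\cap U$ with $U=Q\cap\{-\sigma p_Q\ge K_1t\}$, and $\sigma f\le0$ on $U$. By (F2), these points have volume at most $v_{h'}\le v_h$. There are $O(\Lambda)$ choices of $(h',p,\sigma)$.

Together,
$$\text{the misclassified points of level $h$ have volume }O(\Lambda v_h)\text{ in each cube of level }h.\tag{13}$$

Suppose that in case (ii) $Q$ is not sharp. Since $r_{h'}\le r_h\le h$, the window $w=w_{h'}(x)$ lies in $Q^*$, and $\sigma f<0$ throughout $w$. By (F2), $|w\cap A\cap S_\sigma(p)|\le v_{h'}$.

By (12), $p$ is then not flat, and $|w\cap A\cap S_{-\sigma}(p)|>v_{h'}$. By (F3), $F^{-\sigma}=1$ for $Q'$. The claim was accepted, so $Q'$ is trusted. Moreover, $w$ meets both $S_\sigma(p)$ and its complement. We have shown:

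$$\begin{gathered}\text{if $Q$ contains an error of level $h$, then $Q$ is sharp, or $Q$ lies in a trusted cube $Q'$}\\ \text{and $Q^*$ meets $\{\sigma p=2K_1t'\}$ for a non-flat $p$ in the summary of $Q'$.}\end{gathered}\tag{14}$$

If $r_h\le ct$ for a small $c$, no cube of level $h$ is sharp, and all polynomials at levels $h'\ge h$ are flat. Then $M_h=0$. We may therefore assume $r_h>ct$. In that case $v:=v_h\vee t^d$ satisfies $v\asymp v_h$ and $t^d\le v\le h^d$.

**Summing over cubes.** Every cube containing a point of level $h$ is critical.

If $\alpha\beta>1$, combine (13) with (C1) and the margin condition for the cubes in no steep cube. Combine it with (C2) for each class $H$. This gives $M_h\lesssim\Lambda^CV(t,v)$ with $V$ as in (6).

If $\alpha\beta\le1$, (C3) gives $O(\Lambda^2H_h^{\alpha\beta-d})$ critical cubes of side $H_h$. Each contains $O(\Lambda(H_h/h)^{d-1})$ cubes of level $h$ that are either sharp and critical, or trusted. So there are $O(\Lambda^3H_h^{\alpha\beta-1}h^{1-d})$ such cubes.

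By Wongkew's bound, each trusted cube of level $h'\ge h$ accounts for $O((h'/h)^{d-1})$ cubes in (14). Since $H_{h'}\ge H_h$ and $\alpha\beta\le1$, (13) and (14) give
$$M_h\lesssim\Lambda^5\,v\,H_h^{\alpha\beta-1}h^{1-d}.$$
As $H_h\asymp(t/v^{1/d})^{1/(\beta-1)}$, again $M_h\lesssim\Lambda^CV(t,v)$.

For $h\notin\mathcal H$, take $v=h^d\lesssim v_h$. The margin condition gives $M_h\lesssim t^\alpha=V(t,v)$.

**Summing over levels.** If $M_h>0$, then $h\lesssim h_0$ and $v\lesssim v_h$. By the definitions of $h_0$ and $v_h$, the quantity $y$ in (3) is $O(\Lambda^2)$ for the target and for each private source. The public sources contribute $O(\Lambda)$ in total. Hence $\mathcal I(t,v)\lesssim m_p\Lambda^4$.

For $\lambda\ge1$, replacing $(t,v)$ by $(t/\lambda,v/\lambda^d)$ preserves $t^d\le v\le t^{d/\beta}$. It divides $\mathcal I$ by at least $\lambda^{d/\beta}$, and it divides $tV$ by at most $\lambda^C$. Therefore $tV(t,v)\lesssim(m_p\Lambda)^CR$.

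There are $O(\Lambda)$ levels in $\mathcal H$. The bounds $t^{1+\alpha}$ for the other levels form a geometric series. This completes the proof. ∎

### A.6 Proof of Corollary 3.4

Under either hypothesis on $\alpha$, the last term of (6) is absent or is dominated by the first. Thus $V(t,v)=t^\alpha$ for $h^{d'}\le v\le h^d$.

If $v<h^{d'}$, replace $(t,v)$ by $(t/\lambda,\lambda v)$, and increase $\lambda$ until $v=h^{d'}$. Since $\gamma_j\ge1$, no term of $\mathcal I$ increases. By (5) and (6), $tV$ does not decrease. The supremum may therefore be restricted to $v=h^{d'}$, which gives the claim. ∎

### A.7 Proof of Proposition 3.5

The value of $R$ follows from Corollary 3.4 with $d'=d+\beta-1$.

For the lower bound, let $X$ be uniform on $[0,1]^d$, whose centre is $x_c$. Fix a bounded function $g$, supported in $[-2,2]$ and equal to one on $(-1,1)$, whose moments of orders $0,\dots,d-1$ vanish. Then $|\hat g(\omega)|^2\lesssim|\omega|^{d-1}$, where hats now denote Fourier transforms.

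For a unit vector $u$ and $|a|\le1/4$, put $s=\langle u,x-x_c\rangle-a$ and
$$f^\pm=c(s\pm t),\qquad f_j^\pm=\tfrac14\operatorname{sign}(s)\mathbf 1\{|s|>t\}\pm t\,g(s/t).$$
For small $c$ and $t$, both tuples lie in $\Pi$ after modification on the null set $\{|s|=t\}$. Their Bayes classifiers disagree on $\{|s|<t\}$. So the two excess risks of any fixed classifier sum to at least a constant times $t^2$.

The message of source $j$ has a density $q_j(z\mid x,y)\in[e^{-1},e]$ with respect to its law at a fixed record. Put $\phi_z=(q_j(z\mid\cdot,1)-q_j(z\mid\cdot,-1))\mathbf 1_{[0,1]^d}$. The two message densities differ by $2t\int g(s/t)\phi_z\,dx$. The Fourier slice theorem and Plancherel's identity give
$$\int_{S^{d-1}}\!\int_{\mathbb R}\Big(\int g(s/t)\phi_z\,dx\Big)^2da\,du=C\int t^2|\hat g(t\|\xi\|)|^2\,|\hat\phi_z(\xi)|^2\,\|\xi\|^{1-d}\,d\xi\lesssim t^{d+1}.$$

Averaged over $(u,a)$, each message therefore has $\chi^2$ divergence $O(t^{d+3})$. The messages are independent, so for some $(u,a)$ the total Kullback–Leibler divergence is $O(mt^{d+3})$. Le Cam's lemma with $t=cm^{-1/(d+3)}$ gives $\mathcal R\gtrsim m^{-2/(d+3)}$.

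Finally, $2/(d+3)<\beta/(2\beta+d-1)$ is equivalent to $(\beta-2)(d-1)>0$. ∎
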